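\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\alg}{\textsf{ALG}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{Online Unit Clustering in Euclidean Space\\ Has Exponential Competitive Ratio}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online \textsc{Unit Clustering}, points of $\RR^d$ arrive in sequence, and each is placed
irrevocably in a cluster of diameter at most one. The goal is to open few clusters.

We prove that the best competitive ratio for this problem in Euclidean space is $2^{\Theta(d)}$,
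for deterministic and randomized algorithms alike. The same holds under every $L_p$ norm with
$1\leq p<\infty$, with constants in the exponent that do not depend on $p$. To our knowledge,
no lower bound that grows with $d$ was known for any of these norms.

The lower bound uses only vertices of a hypercube, and it persists when the algorithm may exceed
the diameter limit by a small constant factor. Under that relaxation, online
\textsc{Unit Covering} has a polynomial competitive ratio in every norm. The proof realizes a hard
instance of online graph coloring in logarithmic dimension, by splitting a probabilistically
checkable proof of adjacency between two points.
\end{abstract}

\section{Introduction} \label{sec:intro}

How much does an online clustering algorithm lose as the dimension of the data grows?
Two basic problems give this question a precise form. Fix a norm on $\RR^d$.

\begin{problem}
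\textsc{Unit Covering}. Find the fewest balls of diameter $1$ whose union contains a given
finite point set.
\end{problem}

\begin{problem}
\textsc{Unit Clustering}. Split a given finite point set into the fewest parts
(\emph{clusters}) of diameter at most $1$.
\end{problem}

Under the $L_\infty$ norm the two problems have the same optimum, since a set of diameter $1$
fits in a ball of diameter $1$. Under the Euclidean norm, clusters form a much richer family
than balls.\footnote{The two problems also differ under the $L_1$ norm for $d\geq 3$.
The four even-weight points of $\{0,1\}^3$ have diameter $2$ and circumradius $3/2$.}

In the \emph{online} version of \textsc{Unit Clustering}, each point must join an old or a new
cluster before the next point is revealed. Points never change clusters, and clusters never merge.
We write $\alg$ for the number of clusters an algorithm opens and $\opt$ for the offline minimum.
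The \emph{competitive ratio} is the supremum of $\EE[\alg]/\opt$ over all input sequences.
The adversary is oblivious throughout, and the running time of the algorithm is unrestricted.
An algorithm has \emph{slack} $s\geq 1$ if its clusters (or balls) may have diameter up to $s$,
while $\opt$ is still held to diameter $1$.

\paragraph{Related previous work.}
Online \textsc{Unit Clustering} goes back to Chan and Zarrabi-Zadeh~\cite{CZ09}. On the line,
the deterministic ratio lies between $13/8$~\cite{KK15} and $5/3$~\cite{EL13}.
Epstein and van Stee~\cite{ES10} asked whether the ratio must increase with the dimension.
Dumitrescu and T\'oth~\cite{DT17} showed that under the $L_\infty$ norm it is $\Omega(d)$,
against an upper bound of order $2^d$, and that $O(d^2)$ is achievable for integer points.
They singled out the effect of the curse of dimensionality on online algorithms as the main
question in the area, and asked for an exponential lower bound for \textsc{Unit Clustering}.
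Their lower bound works with the $L_\infty$ norm and relies on the product structure of cubes.

For the Euclidean norm, earlier work concentrated on \textsc{Unit Covering}.
Charikar et al.~\cite{CCFM04} obtained the ratio $O(2^d d\log d)$. Dumitrescu, Ghosh, and
T\'oth~\cite{DGT18} improved it to $O(1.321^d)$ and proved a deterministic lower bound of $d+1$.
That lower bound uses points from a single optimal ball, and says nothing about clustering:
on an input with $\opt=1$, a clustering algorithm can simply keep all points together.
For \textsc{Unit Clustering} under an $L_p$ norm with finite $p$, we know of no earlier lower
bound that tends to infinity with $d$. Table~\ref{table:bounds} shows the resulting picture.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|c|}
\hline
Problem & Norm & Slack & Competitive ratio \\
\hline\hline
\textsc{Unit Clustering} & $L_p$, $1\leq p<\infty$ & $1$ & $2^{\Theta(d)}$ [$\star$] \\
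\hline
\textsc{Unit Clustering} & $L_p$, $1\leq p<\infty$ & $(1+\eps)^{1/p}$ & $2^{\Theta(d)}$ [$\star$] \\
\hline
\textsc{Unit Clustering} & $L_2$ & $\sqrt2+\eta$ & $O(d^2)$ \\
\hline
\textsc{Unit Clustering} & $L_\infty$ & $1+\eta$ & $O(d^2)$ \\
\hline
\textsc{Unit Covering} & any & $1+\eta$ & $O(d^2)$ \\
\hline
\end{tabular}
\caption{Ratios of randomized algorithms. Here $\eps>0$ is a small absolute constant and
$\eta>0$ is any fixed number. The lower bounds in the rows marked [$\star$] are new.
The upper bounds follow from standard methods (Section~\ref{sec:upper}).}
\label{table:bounds}
\end{table}

\paragraph{Notation and terminology.}
We identify $\{0,1\}$ with the field $\FF_2$. The Hamming weight of $x$ is $|x|$, so the Hamming
distance between $x$ and $y$ is $|x+y|$.

Let $q\geq 8$ be the absolute constant of Fact~\ref{fact:tester} below. A \emph{system} $\Psi$
consists of a nonempty list of \emph{constraints}, each a predicate of at most $q$ Boolean
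variables, and a nonempty list of \emph{input} variables. Both lists may contain repetitions,
and their total length is the \emph{size} $\|\Psi\|$. All other variables are \emph{auxiliary}.
For an assignment $x$ to the inputs, $\Psi(x)$ is the smallest fraction of violated constraints
over all assignments to the auxiliary variables. For two input assignments, $\delta(x,x')$ is the
fraction of entries of the input list on which they differ.

\paragraph{Contributions.}
\begin{enumerate}[(i)]
\item Every online algorithm for \textsc{Unit Clustering} under an $L_p$ norm, $1\leq p<\infty$,
has competitive ratio $2^{\Omega(d)}$. This holds for randomized algorithms with constant slack,
on inputs drawn from a finite set known in advance (Theorem~\ref{thm:main} and
Corollary~\ref{cor:lp} in Section~\ref{sec:lower}). It matches the elementary upper bound $5^d$
up to the constant in the exponent.

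\item The main tool is a system of linear size that tests, with a constant gap, the first nonzero
letter of a suitably encoded string (Theorem~\ref{thm:pcp} in Section~\ref{sec:lower}, proved in
Sections~\ref{sec:pcp} and~\ref{sec:amplify}).

\item For comparison, we record that slack makes \textsc{Unit Covering} easy in every norm
(Theorem~\ref{thm:upper} in Section~\ref{sec:upper}). With slack slightly above $1$, Euclidean
clustering is therefore exponentially harder than Euclidean covering.
\end{enumerate}

\paragraph{Broader perspective.}
A clustering is a proper coloring of the graph that joins points at distance greater than $1$.
Online coloring of general graphs is hard~\cite{HS94}, and Bartal, Fiat, and Leonardi~\cite{BFL06}
used lexicographic products to show that it remains polynomially hard for induced subgraphs of a
known graph. Our Lemma~\ref{lem:game} is a version of their argument. The difficulty is to realize
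such a graph by distances, in a dimension that is logarithmic in the number of vertices.

We do not map a vertex to a point. We map it to a \emph{cloud} of points, indexed by all binary
strings of a certain length. The distance between two points measures how well the sum of their
indices serves as a proof that the two vertices are adjacent. Nonadjacent vertices have no such
proof, so their clouds are close. For adjacent vertices, concentration of measure finds a nearly
correct proof inside any two large parts of the clouds, so no cluster can contain both parts.

Probabilistically checkable proofs (PCPs) have been turned into distances before, notably in
the distributed PCPs of Abboud, Rubinstein, and Williams~\cite{ARW17}. There the aim is conditional
computational hardness, whereas our bound is unconditional. The dimension of our point set is
proportional to the length of the proof, and the general constructions we know of have superlinear
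length~\cite{BS08,Di07,GJ26}. This is why Theorem~\ref{thm:pcp} is needed. Its proof combines
expander codes~\cite{SS96}, nested error reduction in the spirit of Spielman~\cite{Sp96}, and
Dinur's gap amplification~\cite{Di07}, which we apply at each level of a recursion as
Meir~\cite{Me09} did for locally testable codes.

\section{Lower bound for online \textsc{Unit Clustering}} \label{sec:lower}

The main result is most naturally stated in the Hamming cube.

\begin{theorem} \label{thm:main}
There are absolute constants $c,\eps>0$ with the following property. For every sufficiently
large $d$ there are numbers $\Delta,\kappa>0$ and a random sequence of points of $\{0,1\}^d$
such that:
\begin{enumerate}[(i)]
\item the points can always be split into at most $\kappa$ clusters of Hamming diameter at
most $\Delta$;
\item every online algorithm whose clusters have Hamming diameter at most $(1+\eps)\Delta$ opens
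at least $2^{cd}\kappa$ clusters in expectation.
\end{enumerate}
\end{theorem}

For $x,y\in\{0,1\}^d$, the $L_p$ distance is $|x+y|^{1/p}$. Scaling the cube by $\Delta^{-1/p}$
gives the following.

\begin{corollary} \label{cor:lp}
For all sufficiently large $d$ and all $1\leq p<\infty$, every deterministic or randomized
algorithm for online \textsc{Unit Clustering} in $\RR^d$ under the $L_p$ norm has competitive ratio
at least $2^{cd}$, even with slack $(1+\eps)^{1/p}$.
\end{corollary}

Allowing an additive constant in the definition of the ratio does not help, since the adversary
can present many independent copies of the sequence, placed far apart.

We derive Theorem~\ref{thm:main} from the next statement. Let $\Sigma=\FF_2^8$, and fix a nonempty
set $\Gamma\subset\Sigma\setminus\{0\}$. A string over $\Sigma$ is \emph{good} if it is nonzero
and its first nonzero letter belongs to $\Gamma$.

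\begin{theorem} \label{thm:pcp}
There are absolute constants $m\geq 2$, $C_0\geq 1$, and $0<\gamma<1$ such that for every power
$n$ of $m$ there are an $\FF_2$-linear map $E\colon\Sigma^n\to\FF_2^N$ and a system $\Psi$ with
$N$ inputs satisfying
\[ \Psi(E(\tau))=0 \ \text{ if $\tau$ is good}, \qquad
   \Psi(E(\tau))\geq\gamma \ \text{ otherwise}. \]
Moreover, $\|\Psi\|\leq C_0n$, and each auxiliary variable occurs in at most $C_0$ constraints.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be a power of $m$, to be chosen at the end.

\paragraph{A hard input for online coloring.}
Let $G$ be the graph with the eight vertices $a_i$, $b_i$, $g_{i,\theta}$ ($i,\theta\in\FF_2$)
and the edges
\[ a_0a_1,\qquad b_0b_1,\qquad g_{0,\theta}\,g_{1,\theta},\qquad
   g_{i,\theta}\,a_{i+1},\qquad g_{i,\theta}\,b_{i+\theta+1}. \]
The vertices of the graph $G_n$ are the words of length $n$ over $V(G)$. Two distinct words are
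adjacent if their letters in the first position where they differ are adjacent in $G$.

Define a random sequence $\I_n$ of $6^n$ words as follows. The sequence $\I_0$ consists of the
empty word. For $n\geq 1$, draw a uniform bit $\theta$ and six copies of $\I_{n-1}$, all
independently. Prefix the words of the six copies with the letters
\[ a_0,\quad a_1,\quad b_0,\quad b_1,\quad g_{0,\theta},\quad g_{1,\theta}, \]
respectively, and concatenate these six \emph{parts} in this order.
A \emph{selector} is a deterministic online rule that accepts or rejects each word on arrival,
so that the accepted words always form an independent set.

\begin{lemma} \label{lem:game}
The words of $\I_n$ always induce a $2^n$-colorable subgraph of $G_n$. The set $I$ accepted by
any selector satisfies $\EE|I|\leq (5/2)^n\Pr[I\neq\emptyset]$.
\end{lemma}

\begin{proof}
Both claims are trivial for $n=0$, and we proceed by induction.
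The six prefix letters split into the two independent sets $\{a_i,b_{i+\theta},g_{i,\theta}\}$,
$i\in\FF_2$. Color a word by the pair formed by this index $i$ and its color within its part.
This proves the first claim.

Let $J$ be the number of parts that meet $I$. Fix a part, and condition on all earlier parts,
and also on $\theta$ if it is one of the last two. On this part the rule acts as a selector
for $\I_{n-1}$. Summing the induction hypothesis over the parts gives
$\EE|I|\leq(5/2)^{n-1}\,\EE J$.

The letters of the parts that meet $I$ are independent in $G$. Hence $J\leq 3$, and $J=3$
requires that $I$ meets the parts of some $a_i$ and some $b_j$, and that $\theta=i+j$.
The bit $\theta$ is independent of the first four parts, so
$\Pr[J=3]\leq\frac12\Pr[I\neq\emptyset]$. Thus
$\EE J\leq 2\Pr[I\neq\emptyset]+\Pr[J=3]\leq\frac52\Pr[I\neq\emptyset]$.
\end{proof}

Identify the vertices of $G$ with the eight unit vectors of $\Sigma$, and let
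$\Gamma=\{u+v: uv \text{ is an edge of } G\}$. Then two words $w,w'$ are adjacent in $G_n$
exactly when $w+w'$ is good. Take $E$ and $\Psi$ from Theorem~\ref{thm:pcp} for this $\Gamma$.

\paragraph{From constraints to distances.}
Put $r=q+1$, and let $C_1$ be a constant large enough that
\begin{equation} \label{eq:C1}
C_0\sqrt{3r/C_1}\leq\gamma\,2^{-r-1}.
\end{equation}
Replace $\Psi$ by several copies of itself, with common inputs and disjoint auxiliary variables,
so that the number $M$ of constraints satisfies $C_1n\leq M\leq(C_0+C_1)n$. Next, add private
auxiliary variables to each constraint until it has exactly $r$ variables, and require these
new variables to equal $1$. Neither change affects the values $\Psi(x)$ or the bound $C_0$ on
the occurrences of an auxiliary variable. There are $Y\leq rM$ auxiliary variables in use.

Let $S_j\subset\FF_2^r$ be the set of satisfying assignments of the $j$th constraint. It does not
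contain $0$, and it is nonempty because good strings exist. For an assignment $z$ to all variables,
let $z_j\in\FF_2^r$ be its restriction to this constraint. Define a linear map $\varphi$ with one
binary coordinate for each triple
\[ (j,s,\chi),\qquad s\in S_j,\quad \chi\in\FF_2^r,\quad \langle\chi,s\rangle=1. \]
The value of $\varphi(z)$ in this coordinate is $\langle\chi,z_j\rangle$. There are at most
$4^rM$ coordinates.

For fixed $j$ and $s$, the number of ones is $2^{r-1}$ if $z_j=s$, it is $0$ if $z_j=0$, and it is
$2^{r-2}$ otherwise. So a satisfied constraint contributes $2^{r-2}(|S_j|+1)$ to $|\varphi(z)|$,
while a violated one contributes $2^{r-2}|S_j|$ or $0$. Let
$W=\sum_j 2^{r-2}(|S_j|+1)$, so that $2^{r-1}M\leq W\leq 4^{r-1}M$.
If $z$ violates exactly $\nu$ constraints, then
\begin{equation} \label{eq:weight}
W-4^{r-1}\nu\ \leq\ |\varphi(z)|\ \leq\ W-2^{r-2}\nu.
\end{equation}
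Set $\Delta=W-2^{r-2}\gamma M>0$ and $\eps=\gamma\,2^{-r-2}$. Note that
$\eps\Delta<2^{r-3}\gamma M$.

\paragraph{Clouds.}
The \emph{cloud} of a word $w$ consists of the points
\[ P(w,\xi)=\varphi(E(w),\xi),\qquad \xi\in\FF_2^Y, \]
where $E(w)$ is assigned to the inputs and $\xi$ to the auxiliary variables. By linearity,
\begin{equation} \label{eq:dist}
|P(w,\xi)+P(w',\xi')|=|\varphi(E(w+w'),\xi+\xi')|.
\end{equation}

\begin{lemma} \label{lem:clouds}
\begin{enumerate}[(a)]
\item If $w$ and $w'$ are equal or nonadjacent, then $|P(w,\xi)+P(w',\xi')|\leq\Delta$ for all
$\xi$ and $\xi'$.
\item If $w$ and $w'$ are adjacent, and $A,B\subset\FF_2^Y$ both have density at least $3^{-n}$,
then $|P(w,\xi)+P(w',\xi')|>(1+\eps)\Delta$ for some $\xi\in A$ and $\xi'\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The string $w+w'$ is not good, so at least $\gamma M$ constraints are violated.
Apply \eqref{eq:weight} and \eqref{eq:dist}.

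(b) Choose $\pi\in\FF_2^Y$ so that $(E(w+w'),\pi)$ satisfies every constraint. Let $f$ be the
Hamming distance from a uniform point of $\FF_2^Y$ to $A$. The bounded differences
inequality~\cite{McD89} gives $3^{-n}\leq\Pr[f=0]\leq\exp(-2(\EE f)^2/Y)$, that is,
$\EE f\leq\sqrt{Yn\ln 3/2}$. The same bound holds for the distance to $B+\pi$. Adding the two,
we find $\xi\in A$ and $\xi'\in B$ with
\[ |\xi+\xi'+\pi|\leq\sqrt{2Yn\ln3}\leq M\sqrt{3r/C_1}. \]
Changing one auxiliary variable affects at most $C_0$ constraints. By \eqref{eq:C1}, the assignment
$(E(w+w'),\xi+\xi')$ violates at most $\gamma M2^{-r-1}$ constraints. By \eqref{eq:weight} and
\eqref{eq:dist}, the distance is at least
$W-2^{r-3}\gamma M=\Delta+2^{r-3}\gamma M>(1+\eps)\Delta$.
\end{proof}

\paragraph{Adversary strategy.}
The adversary draws $\I_n$ and presents the clouds of its words one after another, each in a fixed
order. (A point that occurs again just stays in its cluster.) By Lemmas~\ref{lem:game}
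and~\ref{lem:clouds}(a), the points can be split into at most $\kappa=2^n$ clusters of diameter
at most $\Delta$. This proves (i).

For (ii), we may fix the random bits of the algorithm, and so assume that it is deterministic.
Number its clusters in the order in which they are opened. Let the $i$th rule accept a word $w$
if, once the cloud of $w$ has been processed, cluster $i$ contains $P(w,\xi)$ for at least a
$3^{-n}$ fraction of all $\xi$. By Lemma~\ref{lem:clouds}(b), this rule is a selector.

Let $T=\lfloor\frac12(12/5)^n\rfloor\leq 3^n$. If $\alg\leq T$, then each of the $6^n$ words is
accepted by at least one of the first $T$ selectors. Lemma~\ref{lem:game} yields
\[ 6^n\Pr[\alg\leq T]\ \leq\ T\,(5/2)^n\ \leq\ 6^n/2. \]
Therefore
\[ \EE[\alg]\ \geq\ \frac{T+1}{2}\ \geq\ \frac14\left(\frac65\right)^n\kappa. \]
Finally, given $d$, let $n$ be the largest power of $m$ with $4^r(C_0+C_1)n\leq d$, and pad all
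points with zeros. Then $n=\Omega(d)$, and (ii) follows for a suitable $c>0$ and all large $d$.
\end{proof}

\section{Testing the first nonzero letter in linear size} \label{sec:pcp}

This section establishes Theorem~\ref{thm:pcp}. The system cuts the string into $m$ blocks,
copies the first nonzero block, and recurses on the copy. A constant gap is restored at each level
by the following lemma, whose proof is given in Section~\ref{sec:amplify}.

\begin{lemma} \label{lem:amplify}
There are absolute constants $0<\alpha<1$ and $C\geq 1$ such that for every system $\Psi$ there is
a system $\Psi'$ with the same input list and the following properties.
\begin{enumerate}[(a)]
\item $\|\Psi'\|\leq C\|\Psi\|$, and each auxiliary variable of $\Psi'$ occurs in at most $C$
constraints.
\item If $\Psi(x)=0$, then $\Psi'(x)=0$.
\item If $0<\beta\leq1$ and $\Psi'(x)\leq\alpha\beta$, then some $x'$ satisfies
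$\delta(x,x')\leq\beta$ and $\Psi(x')\leq\alpha\beta/2$.
\end{enumerate}
\end{lemma}

Write $\Psi^{(s)}$ for the result of $s$ successive applications of the lemma.
Using (c) with $\beta,\beta/2,\beta/4,\ldots$ shows that
\begin{equation} \label{eq:iterate}
\Psi^{(s)}(x)\leq\alpha\beta\quad\Longrightarrow\quad
\delta(x,x')\leq2\beta\ \text{ and }\ \Psi(x')\leq2^{-s}\alpha\beta\ \text{ for some } x'.
\end{equation}

We also need high-rate expander codes~\cite{SS96}.

\begin{lemma} \label{lem:code}
For every integer $k\geq1$ and every $0<\eta\leq1$, there is a binary matrix $H$ with $N$ columns,
$k\leq N\leq(1+\eta)k$, and at most five ones per column, such that
\[ |He|\geq|e| \qquad\text{whenever } |e|\leq10^{-6}\eta^2N. \]
Moreover, some linear map $\FF_2^k\to\ker H$ reproduces its argument in the first $k$ coordinates.
\end{lemma}

\begin{proof}
If $\eta k<1$, take $N=k$ and $H=0$. Otherwise let $H$ have $R=\lfloor\eta k\rfloor$ rows and
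$N=k+R$ columns, so that $R\geq\eta N/4$. Let each column be the sum of five independent random
unit vectors. If the $5s$ draws of some $s$ columns hit at least $3s$ distinct rows, then at least
$s$ rows are hit exactly once, and the sum of these columns has weight at least $s$. The probability
that this fails for some set of $s\leq10^{-6}\eta^2N$ columns is at most
\[ \sum_{s}\binom Ns\binom{5s}{2s}\left(\frac{5s}{R}\right)^{2s}
 \leq\sum_{s}\left(\frac{2400\,sN}{R^2}\right)^s\leq\sum_{s\geq1}20^{-s}<1. \]
The kernel has dimension at least $k$. Choose a $k$-dimensional subspace of it and $k$ coordinates
that parametrize this subspace, and move those coordinates to the front.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pcp}]
Fix a power of two $m\geq6C^4$, and let $n=m^h$. Strings at \emph{level} $\ell$, for
$0\leq\ell\leq h$, have length $m^{h-\ell}$. Put
\[ \rho_\ell=10^{-6}\,4^{-\ell},\qquad \beta_\ell=\rho_\ell/48. \]

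\paragraph{Encoding.}
We define injective linear maps $E_\ell\colon\Sigma^{m^{h-\ell}}\to\FF_2^{N_\ell}$.
Let $E_h$ be the identity, with $N_h=8$. For $\ell<h$, cut $\tau$ into $m$ consecutive blocks
$\tau_1,\ldots,\tau_m$ of equal length. Encode the concatenation of
$E_{\ell+1}(\tau_1),\ldots,E_{\ell+1}(\tau_m)$ by Lemma~\ref{lem:code}, with $k=mN_{\ell+1}$ and
$\eta=2^{-\ell}$. Call the result $E_\ell(\tau)$ and the matrix $H_\ell$. Then
\[ mN_{\ell+1}\leq N_\ell\leq2mN_{\ell+1},\qquad
   N_\ell\leq8m^{h-\ell}\prod_{i\geq0}(1+2^{-i})\leq60\,m^{h-\ell}. \]
For $\tau\neq0$ we have $|E_\ell(\tau)|>\rho_\ell N_\ell$. This follows from
Lemma~\ref{lem:code} when $\ell<h$, and from $\rho_hN_h<1$ when $\ell=h$.

Call $y\in\FF_2^{N_\ell}$ \emph{$\rho$-bad} if $|y+E_\ell(\tau)|\leq\rho N_\ell$ for some $\tau$
that is not good. For $\ell=h,h-1,\ldots,0$, we construct a system $\Psi_\ell$ with input
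$y\in\FF_2^{N_\ell}$ that satisfies two invariants:
\begin{enumerate}[(I)]
\item $\Psi_\ell(E_\ell(\tau))=0$ for every good $\tau$;
\item $\Psi_\ell(y)>\alpha\beta_\ell$ for every $(\rho_\ell/4)$-bad $y$.
\end{enumerate}
For $\ell=h$, the single constraint $y\in\Gamma$ suffices. Now let $\ell<h$.

\paragraph{Copying a block.}
We first define a system $\Phi$ with inputs $y\in\FF_2^{N_\ell}$, listed once, and
$y'\in\FF_2^{N_{\ell+1}}$, listed $m$ times. Each of $y$ and $y'$ occupies at least a third of the
input list. Let $y_1,\ldots,y_m$ be the first $m$ blocks of length $N_{\ell+1}$ in $y$. A group of
$\log_2m$ auxiliary variables encodes an index $j\in\{1,\ldots,m\}$. The system expresses the
following \emph{conditions}:
\begin{itemize}
\item for each nonzero row of $H_\ell$, the corresponding entry of $H_\ell y$ is zero;
\item for each position $i\leq N_{\ell+1}$, we have $y_1(i)=\cdots=y_{j-1}(i)=0$ and
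$y_j(i)=y'(i)$.
\end{itemize}
Compute each condition by its own circuit of fan-in two. Introduce an auxiliary variable and a
constraint for each gate, and one more constraint stating that the output is true. If a condition
fails, then one of its constraints is violated; if it holds, they can all be satisfied.
Since $H_\ell$ has at most $5N_\ell$ ones, $\|\Phi\|\leq KN_{\ell+1}$, where $K$ depends only on $m$.

\begin{lemma} \label{lem:copy}
If $y$ is $\rho_\ell$-bad and $\Phi(y,y')\leq\rho_{\ell+1}/(16K)$, then $y'$ is
$(\rho_{\ell+1}/8)$-bad.
\end{lemma}

\begin{proof}
For some index $j$, at most $\nu=\rho_{\ell+1}N_{\ell+1}/16$ conditions fail. Write
$y=E_\ell(\tau)+e$, where $\tau$ is not good and $|e|\leq\rho_\ell N_\ell$. By Lemma~\ref{lem:code},
$|e|\leq|H_\ell e|=|H_\ell y|\leq\nu$. Hence all but $2\nu$ conditions of the second kind hold with
$E_\ell(\tau)$ in place of $y$. For $j'<j$ this gives $|E_{\ell+1}(\tau_{j'})|\leq2\nu$, and so
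$\tau_{j'}=0$. As $\tau$ is not good, $\tau_j$ is not good either. Finally,
$|y'+E_{\ell+1}(\tau_j)|\leq2\nu=\rho_{\ell+1}N_{\ell+1}/8$.
\end{proof}

Fix $s$ with $2^s\geq16K$; it depends only on $m$. Suppose that $y$ is $(\rho_\ell/2)$-bad and
$\Phi^{(s)}(y,y')\leq\alpha\beta_{\ell+1}$. By \eqref{eq:iterate}, changing at most a fraction
$6\beta_{\ell+1}=\rho_{\ell+1}/8$ of each of $y$ and $y'$ produces a pair to which
Lemma~\ref{lem:copy} applies. So $y'$ is $(\rho_{\ell+1}/4)$-bad. Invariant (II) at level $\ell+1$
now shows that for every $(\rho_\ell/2)$-bad $y$ and every $y'$,
\begin{equation} \label{eq:either}
\max\{\Phi^{(s)}(y,y'),\ \Psi_{\ell+1}(y')\}>\alpha\beta_{\ell+1}.
\end{equation}

\paragraph{Combining two levels.}
Let $\Lambda$ be the system with input $y$ that contains the constraints of both
$\Phi^{(s)}(y,y')$ and $\Psi_{\ell+1}(y')$, where $y'$ is now auxiliary. Repeat the shorter of the
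two lists of constraints until it is at least as long as the other. Then each supplies at least a
third of the constraints, and $\|\Lambda\|\leq3(\|\Phi^{(s)}\|+\|\Psi_{\ell+1}\|)$.
By \eqref{eq:either}, every $(\rho_\ell/2)$-bad $y$ satisfies
\begin{equation} \label{eq:Lambda}
\Lambda(y)>\alpha\beta_{\ell+1}/3=\alpha\beta_\ell/12.
\end{equation}
Define $\Psi_\ell=\Lambda^{(4)}$.

To verify (I), let $\tau_j$ be the first nonzero block of a good string $\tau$. This block is good,
so the choice $y'=E_{\ell+1}(\tau_j)$ gives $\Lambda(E_\ell(\tau))=0$, and
Lemma~\ref{lem:amplify}(b) applies. To verify (II), suppose that $y$ is $(\rho_\ell/4)$-bad and
$\Psi_\ell(y)\leq\alpha\beta_\ell$. Since $2\beta_\ell<\rho_\ell/4$, \eqref{eq:iterate} provides a
$(\rho_\ell/2)$-bad $\tilde y$ with $\Lambda(\tilde y)\leq\alpha\beta_\ell/16$. This contradicts
\eqref{eq:Lambda}.

\paragraph{Size.}
We have $\|\Psi_\ell\|\leq3C^4(\|\Psi_{\ell+1}\|+C^sKN_{\ell+1})$. The factor $3C^4$ does not depend
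on $m$, and it is at most $m/2$. So the numbers $u_\ell=\|\Psi_\ell\|/m^{h-\ell}$ satisfy
\[ u_h=9,\qquad u_\ell\leq\tfrac12\,(u_{\ell+1}+60\,C^sK), \]
and they are bounded by an absolute constant. Take $E=E_0$, $\Psi=\Psi_0$, and
$\gamma=\alpha\beta_0$. The bound on the occurrences of auxiliary variables comes from
Lemma~\ref{lem:amplify}(a).
\end{proof}

\section{Gap amplification for systems with inputs} \label{sec:amplify}

Lemma~\ref{lem:amplify} is a form of Dinur's amplification theorem for assignment
testers~\cite[Sec.~9]{Di07}; see also~\cite{GM20}. That theorem starts from a tester that rejects
every input far from the accepted set. Our systems give a guarantee only near codewords, so we
include a proof. It follows Dinur's argument, with walks of random length as in~\cite{RS07}.
We use two published results.

\begin{fact}[assignment testers; {\cite[Thm.~5.1]{Di07}}, see also~\cite{BGHSV06,DR06}]
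\label{fact:tester}
There are absolute constants $q\geq8$ and $c_0>0$ such that for every $b$ and every nonempty
$\mathcal L\subset\{0,1\}^b$, some system $\Theta$ with $b$ distinct inputs satisfies
$\Theta(x)=0$ for $x\in\mathcal L$, and $\Theta(x)\geq c_0\min_{y\in\mathcal L}\delta(x,y)$
for all $x$. No bound on its size is needed here.
\end{fact}

\begin{fact}[expanders; see {\cite[Sec.~2]{Di07}}] \label{fact:expander}
There is an absolute constant $D_0$ such that on any number of vertices there is a $D_0$-regular
multigraph in which every set $U$ of at most half of the vertices has at least $|U|$ outgoing edges.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Let $t$ be a constant integer, chosen at the end. The constants $D,\lambda,c_1,c_2$ below do not
depend on $t$.

\paragraph{The constraint graph.}
Let $k$ be the length of the input list. Repeat the whole list of constraints until its length $M_0$
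is at least $\max\{k,t\}$. For each entry of the input list, add $\lceil M_0/k\rceil$ constraints on
that variable that are always true, and call them \emph{markers}. There are now $M\leq3M_0$
constraints, and at least half of them are markers.

These $M$ constraints are the vertices of a multigraph. A \emph{label} of a vertex is an assignment
to its variables, so each vertex has at most $2^q$ labels. Each edge makes a \emph{demand} on the
labels of its two ends:
\begin{itemize}
\item a loop at each vertex demands that the label satisfy the constraint;
\item for each variable, we place an expander from Fact~\ref{fact:expander} on the vertices that
contain it, and its edges demand agreement on this variable;
\item one more expander on all vertices, and additional loops, make no demands.
\end{itemize}
We add enough loops that the graph is $D$-regular and at least half of the edges at each vertex are
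loops. By Cheeger's inequality, all nontrivial eigenvalues of its random walk have absolute value at
most $\lambda$, for some absolute $\lambda<1$.

Suppose that a labeling $\sigma$ violates a fraction $\phi$ of the $DM$ directed edges. Give each
variable its majority value among the labels, and let $x'$ be the resulting input assignment.
For each variable, the number of vertices in the minority is at most the number of violated edges in
its expander. So all but $\phi DM$ labels satisfy their constraints and agree with the majority
assignment. Consequently,
\begin{equation} \label{eq:majority}
\Psi(x')\leq3D\phi,\qquad \delta(x,x')\leq\mu+2D\phi
\end{equation}
for every input assignment $x$, where $\mu$ is the fraction of markers at which $\sigma$ disagrees
with $x$.

\paragraph{Two tests.}
Give each vertex $a$ a \emph{table} $f_a$, which lists a label $f_a(u)$ for every vertex $u$ within
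distance $2t$ of $a$. Choose a random walk $v_0,\ldots,v_{2t}$ from a uniform vertex, and an
independent uniform $L\in\{1,\ldots,2t\}$.
\begin{itemize}
\item Test 1 checks, for all $1\leq i\leq L$, that the labels $f_{v_0}(v_{i-1})$ and $f_{v_L}(v_i)$
meet the demand of the $i$th edge of the walk.
\item Test 2 checks, if $v_0$ is a marker, that $f_{v_{L-1}}(v_0)$ agrees with the input $x$.
\end{itemize}
If $\Psi(x)=0$, then tables taken from a satisfying assignment always pass.

Conversely, fix arbitrary tables, and let $p_1,p_2$ be the failure probabilities of the two tests.
Let $\sigma(u)$ be a most likely value of $f_a(u)$, where $a$ is the end of a random walk from $u$
whose length is uniform in $\{0,\ldots,t-1\}$. This value has probability at least $2^{-q}$.
Define $\phi$, $\mu$, and $x'$ from $\sigma$ as above. With probability at least $1/4$, the vertex
$v_0$ is a marker and $L\leq t$. Hence
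\begin{equation} \label{eq:p2}
p_2\geq2^{-q-2}\mu.
\end{equation}

We claim that
\begin{equation} \label{eq:p1}
p_1\geq c_1\min\{t\phi,1\}
\end{equation}
for an absolute $c_1>0$. We may assume that $\phi>0$. Since $DM\geq t$, we can choose a set $F$ of
directed edges violated by $\sigma$ whose density $\psi$ satisfies
$\frac12\min\{\phi,1/t\}\leq\psi\leq1/t$. Let $X$ count the indices $i$ such that $i-1$ and $L-i$
both lie in $\{0,\ldots,t-1\}$, the $i$th edge belongs to $F$, and
\[ f_{v_0}(v_{i-1})=\sigma(v_{i-1}),\qquad f_{v_L}(v_i)=\sigma(v_i). \]
Test 1 fails whenever $X>0$. Each pair $(i-1,L-i)\in\{0,\ldots,t-1\}^2$ determines $L$. Given $L$
and the $i$th edge, the portions of the walk before and after this edge are independent random walks
from its two ends. Summing over the $t^2$ pairs gives
\[ \EE X\geq\frac1{2t}\cdot\psi\cdot(t2^{-q})^2=\frac{t\psi}{2\cdot4^q}. \]
Let $Z\geq X$ be the number of edges of $F$ among the first $t$ steps. The fraction of the edges
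entering a vertex that lie in $F$ has mean $\psi$ and second moment at most $\psi$, and the same is
true for leaving edges. By the eigenvalue bound, steps $i$ and $i+j+1$ both lie in $F$ with
probability at most $\psi^2+\lambda^j\psi$. Hence
$\EE X^2\leq\EE Z^2\leq t\psi\,(3+2/(1-\lambda))$. Now \eqref{eq:p1} follows from
$\Pr[X>0]\geq(\EE X)^2/\EE X^2$.

\paragraph{Back to Boolean variables.}
Write each table as a string of $b$ bits, where $b$ depends only on $t$ and absolute constants.
Represent it by a block of $2^b$ auxiliary variables, meant to hold its Hadamard encoding. This code
has relative distance $1/2$. For each of the $2tMD^{2t}$ random choices, each test reads two tables,
or one table and one input bit, or nothing. Represent an input bit by $2^b$ repetitions of its
variable.

Apply Fact~\ref{fact:tester}, with fresh auxiliary variables, to the set $\mathcal L$ of pairs of
correctly encoded blocks that pass the test. Use a true constraint for a test that reads nothing,
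and a false one if $\mathcal L$ is empty. Only boundedly many sets $\mathcal L$ occur, so by
repetition all these systems have the same bounded number of constraints. Their union is $\Psi'$.
Each table is read by boundedly many tests, so (a) holds with $C$ depending on $t$.
Property (b) is clear.

Given any assignment to $\Psi'$, decode each block to a nearest codeword. If the decoded tables fail
a test, then the pair of blocks that it reads is at relative distance at least $1/8$ from
$\mathcal L$. So, for tables decoded from an optimal assignment,
\[ \Psi'(x)\geq c_2(p_1+p_2),\qquad\text{where } c_2=\min\{c_0,1\}/16. \]

\paragraph{Choice of constants.}
Choose $t\geq6D/(c_1c_2)$, and $\alpha<c_1c_2$ with $\alpha\,(2^{q+2}/c_2+1)\leq1$.
If $\Psi'(x)\leq\alpha\beta$, then $p_1,p_2\leq\alpha\beta/c_2<c_1$. By \eqref{eq:p1},
$\phi\leq\alpha\beta/(c_1c_2t)\leq\alpha\beta/(6D)$. Then \eqref{eq:majority} and \eqref{eq:p2} give
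$\Psi(x')\leq\alpha\beta/2$ and $\delta(x,x')\leq2^{q+2}\alpha\beta/c_2+\alpha\beta\leq\beta$,
which is (c).
\end{proof}

\section{Upper bounds} \label{sec:upper}

The bounds in this section use standard methods and serve to put Theorem~\ref{thm:main} in context.
The first is a volume argument. The second adapts the reweighing algorithm of~\cite{DT17}, which
builds on work on online \textsc{Set Cover}~\cite{AAA+09,GN14}.

\begin{theorem} \label{thm:upper}
Fix any norm on $\RR^d$.
\begin{enumerate}[(i)]
\item Online \textsc{Unit Clustering} has a deterministic $5^d$-competitive algorithm.
\item Let $1\leq J\leq2$ and $0<\eta\leq1$. There is a randomized online algorithm that covers any
input coverable by $k$ balls of diameter $J$, using $O(kd^2\log^2(2/\eta))$ balls of diameter
$J+\eta$ in expectation.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Open a ball of radius $1/2$ at each point that is uncovered on arrival, and assign every point
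to a ball containing it. The centers are more than $1/2$ apart. The balls of radius $1/4$ around the
centers in one optimal cluster are disjoint and lie in a ball of radius $5/4$, so there are at most
$5^d$ of them.

(ii) Round each point to a nearest point of a maximal $(\eta/6)$-separated set $\mathcal N$.
We cover the rounded points by balls of radius $J/2+\eta/3$ centered in $\mathcal N$, and enlarge
the radii by $\eta/6$ to cover the original points. Some $k$ of these balls cover all rounded
points. Let $B=(17/\eta)^d$. By volume, each ball contains at most $B$ points of $\mathcal N$, and
each such point lies in at most $B$ balls.

Give every ball $Q$ the initial weight $w(Q)=1/(2B)$. When a rounded point $z$ arrives, repeat the
following step while the balls containing $z$ have total weight less than $1$: open each of them
independently with probability $\min\{1,2w(Q)\ln B\}$, and double its weight. If $z$ is still
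uncovered afterwards, open one extra ball that contains it.

Each step opens at most $2\ln B$ balls in expectation. It also doubles the weight of one of the $k$
balls above, and that weight was less than $1$. So there are $O(k\log B)$ steps. When the loop for
$z$ ends, the weights of the balls containing $z$ have grown by at least $1/2$ in total since the
start. The weights do not depend on the random choices, so $z$ is then uncovered with probability at
most $\exp(-\ln B)=1/B$. There are at most $kB$ distinct rounded points, so at most $k$ extra balls
are opened in expectation. The total is $O(k\log^2B)$.
\end{proof}

Part (i) and Corollary~\ref{cor:lp} give the first two rows of Table~\ref{table:bounds}.
Part (ii) with $J=1$ gives the last two rows. By Jung's theorem~\cite{Ju01}, a Euclidean set of
diameter $1$ lies in a ball of diameter $\sqrt2$, so $J=\sqrt2$ gives the middle row.

\section{Conclusions} \label{sec:conclusion}

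Online \textsc{Unit Clustering} suffers the full curse of dimensionality in Euclidean space and
under every $L_p$ norm with finite $p$. Randomization, a finite set of possible requests, and a small
amount of slack do not remove it, even in combination. Theorem~\ref{thm:upper} shows that the
restriction to finite $p$ is inherent in a lower bound of this strength, since any fixed slack makes
the $L_\infty$ ratio polynomial.

The constants $c$ and $\eps$ in Theorem~\ref{thm:main} are very small, and we have not tried to
optimize them. In particular, we have not located the slack at which the Euclidean ratio drops from
exponential to polynomial.

\begin{question}
Is the competitive ratio of Euclidean \textsc{Unit Clustering} exponential in $d$ for every fixed
slack below $\sqrt2$?
\end{question}

\begin{question}
What is the best base of the exponential for Euclidean \textsc{Unit Clustering} without slack?
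\end{question}

\begin{question}
Is the competitive ratio of \textsc{Unit Clustering} without slack $2^{\Omega(d)}$ in every
$d$-dimensional normed space?
\end{question}

\end{document}
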